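# The Bollobás–Eldridge–Catlin bound is robust, with the optimal power of the logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ and $H$ be $n$-vertex graphs with $\Delta(H)\le\Delta$. Allen, Böttcher, Kohayakawa and Neve showed that the random subgraph $G(p)$ contains $H$ with high probability if $\delta(G)\ge(1-\frac1{2\Delta}+\gamma)n$ and $p\ge Cn^{-1/m_1(H)}\log n$. We improve both conditions simultaneously. The minimum degree becomes the exact Bollobás–Eldridge–Catlin bound $(\Delta n-1)/(\Delta+1)$. The probability becomes optimal up to a constant factor over each class of graphs with a fixed value of $m_1$, and for many individual graphs, including all vertex-transitive ones. The main new tool is a spread theorem in which the logarithm is paid once per connected component, instead of once per edge.

## 1. Introduction

Throughout, $\Delta$ is fixed, $n$ is large, and logarithms are natural. The graph $G(p)$ keeps each edge of $G$ independently with probability $p$, and $G(n,p)=K_n(p)$. We write $m_1(H)$ for the maximum of $e(F)/(v(F)-1)$ over subgraphs $F\subseteq H$ with at least two vertices.

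### Previous results

Let $G,H$ have $n$ vertices, with $\Delta(H)\le\Delta$. Allen, Böttcher, Kohayakawa and Neve [1, Theorem 1.3] proved that $H\subseteq G(p)$ with high probability if
$$\delta(G)\ge\Big(1-\frac1{2\Delta}+\gamma\Big)n\qquad\text{and}\qquad p\ge Cn^{-1/m_1(H)}\log n .$$
Their Theorem 1.5 replaces $1-\frac1{2\Delta}$ by an extension threshold $\delta_{\rm e}(\Delta)\in[\frac{\Delta}{\Delta+1},1-\frac1{2\Delta}]$. They propose improving both the degree and the probability. The best related results I know are the following.

* Lin and Yang [10] recently proved the Bollobás–Eldridge–Catlin conjecture for fixed $\Delta$ and large $n$: if $\delta(G)\ge(\Delta n-1)/(\Delta+1)$, then $H\subseteq G$. This is the case $p=1$.
* For clique factors, Pham, Sah, Sawhney and Simkin [12] obtained the exact degree and the optimal order of $p$, extending the triangle case [2]. The same $p$ works whenever $m_1(H)=(\Delta+1)/2$, provided $\delta(G)\ge(\delta_{\rm e}(\Delta)+\gamma)n$ [1, Theorem 9.2].
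* Even for $G=K_n$, the general threshold theorems [4, 11] lose a full logarithm. It can be removed under local sparseness conditions [7, 13, 15, 16]. Fractional powers of $\log n$ have been obtained for particular structures, notably strictly $1$-balanced factors [6, 14].

### New results

Let $\operatorname{emb}(F,H)$ be the number of injective homomorphisms from $F$ to $H$. For an $n$-vertex graph $H$ with at least one edge, put
$$\hat p(H)=\max_F\left(\frac{\operatorname{emb}(F,H)\log n}{n^{v(F)}}\right)^{1/e(F)},$$
where $F$ ranges over connected subgraphs of $H$ with at least one edge. Call a maximiser *critical*.

**Theorem 1.** For every $\Delta\ge1$ there are $C$ and $n_0$ with the following property. Let $G,H$ have $n\ge n_0$ vertices, with $1\le\Delta(H)\le\Delta$. If
$$\delta(G)\ge\frac{\Delta n-1}{\Delta+1}\qquad\text{and}\qquad p\ge C\hat p(H),$$
then $G(p)$ contains $H$ with probability at least $1-1/\log n$.

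Since $\operatorname{emb}(F,H)\le n\Delta^{v(F)-1}\le n\Delta^{e(F)}$ for connected $F$,
$$\hat p(H)\le\Delta\max_F\Big(\frac{\log n}{n^{v(F)-1}}\Big)^{1/e(F)}\le\Delta\max\Big\{\frac{\log n}{n},\ n^{-1/m_1(H)}(\log n)^{1/3}\Big\}.\tag{1}$$
The last step treats trees separately; every other $F$ has at least three edges. Hence Theorem 1 implies Theorems 1.3 and 1.5 of [1], whatever the value of $\delta_{\rm e}(\Delta)$.

The degree condition cannot be lowered when $\Delta+1$ divides $n$, as a slightly unbalanced complete $(\Delta+1)$-partite graph shows. The probability is optimal in the following two senses.

**Theorem 2.** Fix $\Delta$, and consider $n$-vertex graphs $H$ with $1\le\Delta(H)\le\Delta$.

(a) Fix a value $\mu>0$ attained by $m_1$ on graphs of maximum degree at most $\Delta$. Let $\sigma$ be the least number of edges of such a graph with $m_1=\mu$. For large $n$, every $H$ with $m_1(H)\le\mu$ satisfies
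$$\hat p(H)\le\Delta n^{-1/\mu}(\log n)^{1/\sigma}.$$
Conversely, there are $c>0$ and graphs $H$ with $m_1(H)=\mu$ that, with high probability, are not contained in $G(n,cn^{-1/\mu}(\log n)^{1/\sigma})$.

(b) For every $\varepsilon\in(0,1)$ there is $c>0$ as follows. Suppose that some critical $F$ has at least $\varepsilon\log\log n$ edges, or that its copies cover all but at most $n^{1-\varepsilon}$ vertices of $H$. Then with high probability $H\not\subseteq G(n,c\hat p(H))$.

Part (a) closes the logarithmic gap in [1] for every fixed value of $m_1$. For instance, for $\mu=2$ the correct order is $n^{-1/2}(\log n)^{1/6}$.

For the graphs in (b), the threshold is $\Theta(\hat p(H))$ both in $K_n$ and in every host allowed by Theorem 1. This is the *extreme robustness* asked about in [1, Section 9]. These graphs include all vertex-transitive graphs of bounded degree. They also include every $3$-edge-connected cubic graph with each vertex in a triangle, whose threshold is therefore $n^{-2/3}(\log n)^{1/3}$.

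We do not determine the threshold of every individual graph. For example, $n/6$ disjoint triangles together with isolated vertices need no logarithm.

Theorem 1 combines the next two results. For a finite set $X$, let $X_p$ be its binomial random subset.

**Theorem 3.** Let $\Lambda$ be a graph on a finite set $X$, and let $\kappa(T)$ be the number of components of $\Lambda[T]$. Let $\mathcal F$ be a family of subsets of $X$, each of size at most $N$ and each inducing maximum degree at most $D$ in $\Lambda$. Let $\ell\ge7\log N$ be a positive integer, let $0<p\le1$, and put $K=2^{D+9}$. Suppose that a random member $A$ of $\mathcal F$ satisfies
$$\mathbb P(T\subseteq A)\le(p/K)^{|T|}\,\ell^{-\kappa(T)}\qquad\text{for all }T\subseteq X.\tag{2}$$
Then $X_p$ contains a member of $\mathcal F$ with probability at least $1-1/\ell$.

When $\Lambda$ has no edges, this is the spread theorem of Frankston, Kahn, Narayanan and Park [4].

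A random embedding $\varphi$ is *$q$-vertex-spread* if $\mathbb P(\varphi(x_i)=v_i\text{ for all }i\le k)\le q^k$ for every $k$, all distinct $x_1,\dots,x_k$ and all $v_1,\dots,v_k$.

**Theorem 4.** For every $\Delta\ge 1$ there is $C_0\geq 1$ such that, for large $n$, the following holds. If $G,H$ have $n$ vertices, $\Delta(H)\le\Delta$ and $\delta(G)\ge(\Delta n-1)/(\Delta+1)$, then there is a $(C_0/n)$-vertex-spread random embedding of $H$ into $G$.

**Proof of Theorem 1.** We pass from vertices to edges as in [1, 8]. Let $X=E(G)$, let $\Lambda$ be the line graph of $G$, and let $\mathcal F$ consist of the edge sets of copies of $H$. Take $D=2\Delta$, $N=n^2$ and $\ell=\lceil14\log n\rceil\le15\log n$. Let $A=\varphi(E(H))$, with $\varphi$ from Theorem 4.

Let $T\subseteq E(G)$ have components $F_1,\dots,F_\kappa$. If $T\subseteq A$, then $\varphi^{-1}$ embeds each $F_i$ in $H$. Since $v(F_i)\le2e(F_i)$,
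$$\mathbb P(T\subseteq A)\le\prod_i\operatorname{emb}(F_i,H)\Big(\frac{C_0}n\Big)^{v(F_i)}\le\prod_i\frac{(C_0^2\hat p(H))^{e(F_i)}}{\log n}\le(15C_0^2\hat p(H))^{|T|}\ell^{-\kappa}.$$
Thus Theorem 3 applies with $C=15KC_0^2$. ∎

## 2. Proof of Theorem 3

The proof builds on the encoding arguments of [3, 4] and the minimum fragments of Park and Pham [11]. We replace their successive rounds of sprinkling by a single random cost function. A fragment is then encoded by marking just one element in each of its components.

Give each $x\in X$ a cost $\omega(x)$, independently of the other costs and of $A$:
$$\omega(x)=\begin{cases}0&\text{with probability }p/2,\\ 2^i&\text{with probability }p/(2\ell),\text{ for each }0\le i<\ell,\\ \infty&\text{with probability }1-p.\end{cases}$$
The cost of a set is the sum of the costs of its elements. The elements of finite cost form $X_p$. So we must bound the probability of the event $\mathcal E$ that every member of $\mathcal F$ has infinite cost.

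**Step 1: at least half the scales are good.** For $1\le j\le\ell+1$, let $\omega_j=\min\{\omega,2^j\}$ on $A$, and $\omega_j=\omega$ elsewhere. Choose $B_j\in\mathcal F$ minimising $\omega_j$, breaking ties by a fixed rule. Put
$$M_j=\omega_j(B_j),\qquad T_j=\{x\in B_j\cap A:\omega(x)>2^j\}.$$
Suppose $\mathcal E$ holds. We have $M_j\le\omega_j(A)\le N2^j$, whereas $\omega(B_j)=\infty$. Hence $T_j\ne\emptyset$ and $M_j\ge2^j|T_j|\ge2^j$. Also
$$M_{j+1}\le\omega_{j+1}(B_j)\le M_j+2^j|T_j|\le2M_j.$$
Call $j\in[\ell]$ *good* if $M_j\le2^{j+1}|T_j|$. If $j$ is not good, then $M_{j+1}\le\frac32M_j$. So if $b$ indices are not good,
$$2^{\ell+1}\le M_{\ell+1}\le2N\cdot2^\ell(3/4)^b .$$
This gives $b\le\log N/\log(4/3)\le\ell/2$. Therefore
$$\frac\ell2\,\mathbb P(\mathcal E)\le\sum_{j\in[\ell]}\sum_{T\ne\emptyset}\mathbb P(\mathcal E,\ j\text{ is good},\ T_j=T).\tag{3}$$

**Step 2: encoding.** For each nonempty $T\subseteq X$, fix a set $T^\circ$ consisting of one element from each component of $\Lambda[T]$. For a cost function $z$, let $M(z)=\min_{B\in\mathcal F}z(B)$. Say that $(T,j)$ *fits* $z$ if

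1. $z=2^{j-1}$ on $T^\circ$ and $z=0$ on $T\setminus T^\circ$;
2. $M(z)\le2^{j+1}|T|$;
3. every $B\in\mathcal F$ with $z(B)=M(z)$ contains $T$.

Let $\omega^{T,j}$ be obtained from $\omega$ by overwriting its values on $T$ with those in condition 1.

We claim that if $\mathcal E$ holds, $j$ is good and $T_j=T$, then $(T,j)$ fits $z=\omega^{T,j}$. For $x\in T$ put $d(x)=2^j-z(x)>0$. On $T$ we have $z=\omega_j-d$, and outside $T$ we have $z=\omega\ge\omega_j$. So every $B\in\mathcal F$ satisfies
$$z(B)\ge\omega_j(B)-d(B\cap T)\ge M_j-d(B\cap T).$$
On $B_j\setminus T$ we have $\omega=\omega_j$, so $z(B_j)=M_j-d(T)$. Thus $M(z)=M_j-d(T)\le2^{j+1}|T|$. As $d$ is strictly positive, every minimiser contains $T$. This proves the claim.

For fixed $(T,j)$, the function $\omega^{T,j}$ is independent of $A$. Its law is that of $\omega$ conditioned on satisfying condition 1, an event of probability $(p/2)^{|T|}\ell^{-\kappa(T)}$. Since $T_j\subseteq A$, the claim and (2) bound the summand in (3) by
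$$\mathbb P(T\subseteq A)\,\frac{\mathbb P((T,j)\text{ fits }\omega)}{(p/2)^{|T|}\ell^{-\kappa(T)}}\le\Big(\frac2K\Big)^{|T|}\mathbb P((T,j)\text{ fits }\omega).\tag{4}$$

**Step 3: decoding.** Fix $z$, one minimiser $B$ of $z$, and $t\ge1$. We count the pairs $(T,j)$ with $|T|=t$ that fit $z$.

* The three conditions give $2^{j-1}\le M(z)\le2^{j+1}t$. This leaves at most $\log_2(4t)+1\le4^t$ values of $j$.
* Given $j$, at most $4t$ elements of $B$ have cost $2^{j-1}$. So there are at most $2^{4t}$ choices for $T^\circ$.
* Given $T^\circ$, we recover $T$ by exploring $\Lambda[B]$ from $T^\circ$. For each element of $T$ found, we ask which of its neighbours in $B$ lie in $T$. This takes at most $Dt$ binary answers, so there are at most $2^{Dt}$ choices for $T$.

In total there are at most $2^{(D+6)t}$ pairs. By (3) and (4),
$$\frac\ell2\,\mathbb P(\mathcal E)\le\sum_{t\ge1}\Big(\frac{2^{D+7}}K\Big)^t=\frac13.$$
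Hence $\mathbb P(\mathcal E)\le 1/\ell$. ∎

## 3. Spread embeddings of $K_{\Delta+1}$-free graphs

From now on $r=\Delta+1$, and every vertex counts as one of its own non-neighbours.

**Proposition 5.** For $\Delta\ge2$ there are $\gamma,C>0$ such that, for large $n$, the following holds. Let $G,H$ have $n$ vertices. If $H$ is $K_r$-free, $\Delta(H)\le\Delta$ and $\delta(G)\ge(1-1/r-\gamma)n$, then there is a $(C/n)$-vertex-spread random embedding of $H$ into $G$.

We need the following variant of a lemma of Lin and Yang [10, Lemma 3.1]. The labelling procedure and the use of Brouwer's theorem are theirs. We include a proof for completeness.

**Lemma 6.** Fix $\Delta\ge2$ and a sufficiently small $\eta=\eta(\Delta)>0$. Let $n$ be large in terms of $\Delta$ and $m$. Suppose that

* $R$ is a graph on $[m]$ with $\delta(R)\ge(1-1/r-\eta)m$;
* $H$ is a $K_r$-free $n$-vertex graph with $\Delta(H)\le\Delta$;
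* $n_1,\dots,n_m$ are integers with sum $n$ and $|n_i-n/m|\le\eta n/m$.

Then every homomorphism $H[P]\to R$, where $P\subseteq V(H)$, whose fibres have size at most $\eta n/m$ extends to a homomorphism $H\to R$ with fibre sizes $n_1,\dots,n_m$.

**Proof.** Call the vertices of $R$ *labels*. Each has at most $\lambda=(1/r+\eta)m$ non-neighbours. We take $\eta\le1/(2r^2)$, so any $\Delta$ labels have a common neighbour.

*Adjustable vertices.* For each ordered pair $(i,j)$ of distinct labels, reserve $\lceil n^{2/3}\rceil$ vertices of $H$. Choose all reserved vertices at pairwise distance at least $4$, and at distance at least $3$ from $P$.

The common neighbourhood of $i$ and $j$ contains a $K_{\Delta-1}$, found greedily. For $x$ reserved for $(i,j)$, the graph $H[N(x)]$ has at most $\Delta$ vertices and is not $K_\Delta$, so it maps homomorphically into this clique. Label $N(x)$ accordingly and give $x$ the label $i$. We may later change its label to $j$.

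The set $P'$ of labelled vertices now has size at most $2\eta n$. Call the other vertices *free*. Let $b_i>0$ be the number of further vertices that label $i$ needs.

*Random labelling.* Fix $w\in[0,m]^m$. Independently for each vertex $x$, choose a time in $[0,1]$, a vector $\xi_x\in[0,1]^m$ and a vertex $x^*\in N[x]$, all uniformly and independently. Process the free vertices in order of time. A label is *admissible* for $x$ if it is adjacent to the labels of all previously labelled neighbours of $x$. Give $x$ the admissible label $i$ maximising $w_i+\xi_{x^*}(i)$. The result is a homomorphism.

Let $L_i(w)$ be the expected number of free vertices labelled $i$. For each fixed $w$, ties have probability zero, so $L_i$ is continuous. Apply Brouwer's theorem to the map sending $w_i$ to $w_i+b_i-L_i(w)$, truncated to $[0,m]$. At a fixed point,
$$L_i<b_i\ \Rightarrow\ w_i=m,\qquad L_i>b_i\ \Rightarrow\ w_i=0.$$

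*At this fixed point $L_i=b_i$ for all $i$.* Suppose not. As $\sum L_i=\sum b_i$, both $0$ and $m$ occur among the weights. So two consecutive weight values differ by more than $1$. Let $I$ be the set of labels above this gap. Then $L_i\le b_i$ for $i\in I$, and a free vertex takes a label in $I$ whenever one is admissible.

Put $k=\lceil|I|/\lambda\rceil$. A free vertex is labelled in $I$ whenever its labelled neighbours use at most $k-1$ labels. If $k\ge r$, this always happens, contradicting $\sum_{i\in I}L_i\le\sum_{i\in I}b_i<\sum_ib_i$. So $1\le k\le\Delta$.

Call $x$ *clean* if its distance from $P'$ exceeds $3$. At least $(1-2r^3\eta)n$ vertices are clean. The number of earlier neighbours of a clean $x$ is uniform on $\{0,\dots,\deg x\}$. So with probability at least $k/r$ it has fewer than $k$ earlier neighbours and is labelled in $I$. In each of the following cases, its probability of being labelled in $I$ is at least $k/r+g$, where $g=1/(r^2(3r)!)$.

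* Suppose $\deg x<\Delta$. Then the probability is at least $k/\Delta$.
* Suppose $\deg x=\Delta$ and $k\ge2$. Choose nonadjacent $y,z\in N(x)$. With probability at least $g$, we have $y^*=z^*=x$, and the order on $N[x]\cup N[y]\cup N[z]$ begins with $y,z$, then $k-2$ further neighbours of $x$, then $x$. In this event $y$ and $z$ get the same label. So $x$ has exactly $k$ earlier neighbours but is still labelled in $I$.
* Suppose $\deg x=\Delta$, $k=1$, and there is an induced path $xyz$. With probability at least $g$, the order on $N[x]\cup N[z]$ begins with $z,y,x$. Then $z$ is labelled in $I$, and its label is admissible for $x$, whose only earlier neighbour is $y$.

If no case applies to a clean $x$, then $N[x]$ is a component on $r$ vertices. It is not complete, so it contains a clean vertex of degree less than $\Delta$. Hence the cases cover at least a $1/r$ fraction of the clean vertices, and
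$$\frac{k+g}{r}(1-2r^3\eta)n\le\sum_{i\in I}L_i\le\sum_{i\in I}b_i\le k\Big(\frac1r+\eta\Big)(1+\eta)n.$$
This is false for small $\eta$. So $L_i=b_i$ for all $i$.

*Concentration and correction.* The probability that some path of $q$ edges starting at $x$ has decreasing times is at most $\Delta^q/q!$. This event is determined by the random choices within distance $q$ of $x$. When it fails, those choices also determine the label of $x$. So label indicators of vertices at distance more than $2q$ have covariance $O(\Delta^q/q!)$. Since $\sum_q r^{2q+2}\Delta^q/q!$ converges, each fibre size has variance $O(n)$.

By Chebyshev's inequality, in some outcome every fibre size is within $n^{2/3}$ of its target. Moving reserved vertices from overfull to underfull labels makes all sizes exact. ∎

We also use the following two results.

**Komlós's theorem [9], in two special cases.** Let $\varepsilon>0$ and let $m$ be large. An $m$-vertex graph with minimum degree at least $(1-1/\Delta)m$ has disjoint copies of $K_\Delta$ covering all but at most $\varepsilon m$ vertices. The same holds for $C_5$ with minimum degree at least $3m/5$.

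**Spread blow-up lemma [1, Theorem 5.6], in the case we need.** For $\Delta\ge2$ and $\alpha,d>0$ there is $\varepsilon>0$ such that for every $M$ there is $C$ as follows. Let $G,H$ have $n$ vertices, with $n$ large and $\Delta(H)\le\Delta$. Let $R'\subseteq R$ be graphs on $[m]$, where $m\le M$ and $\Delta(R')\le\Delta$. Let $V_1,\dots,V_m$ partition $V(G)$ into parts whose sizes differ by a factor of at most $2$. Let $\psi:H\to R$ be a homomorphism with $|\psi^{-1}(i)|=|V_i|$. Suppose that

* (B1) for $ij\in E(R)$, the pair $(V_i,V_j)$ is $\varepsilon$-regular with density at least $d$;
* (B2) whenever $i,j$ are adjacent in $R'$, every vertex of $V_i$ has at least $d|V_j|$ neighbours in $V_j$;
* (B3) each $\psi^{-1}(i)$ contains at least $\alpha|V_i|$ vertices $x$ such that $\psi$ maps all edges $xy,yz$ of $H$ to edges of $R'$.

Then there is a $(C/n)$-vertex-spread random embedding of $H$ into $G$.

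**Proof of Proposition 5.** Let $Z=K_\Delta$ if $\Delta\ge3$, and $Z=C_5$ if $\Delta=2$. The graph $Z$ is vertex-transitive, and $H$ has a homomorphism to $Z$. For $\Delta\ge3$ this is Brooks's theorem. For $\Delta=2$, the components of $H$ are paths and cycles of length at least $4$, all of which map to $C_5$.

Take $\eta$ from Lemma 6. Put $\gamma=\eta/4$, $d=\eta/100$ and $\alpha=\eta/(6r^5)$. Take $\varepsilon$ from the spread blow-up lemma, and let $\varepsilon'$ be sufficiently small in terms of all these constants.

*Partitioning $G$.* The degree form of the regularity lemma (see [1, Section 4]) gives a large but bounded number of clusters of equal size $u$, covering all but at most $\varepsilon'n$ vertices. The graph of $\varepsilon'$-regular pairs of density at least $4d$ has relative minimum degree at least $1-1/r-\eta/2$. By Komlós's theorem, it has a $Z$-tiling $R'$ missing at most an $\varepsilon'$ fraction of the clusters. Let $R$ be its induced subgraph on the $m$ covered clusters. Then $\delta(R)\ge(1-1/r-\eta)m$.

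From each covered cluster remove the at most $\Delta\varepsilon'u$ vertices with fewer than $3du$ neighbours in some $R'$-adjacent cluster. Now $O(\varepsilon'n)$ vertices lie outside the $m$ trimmed clusters.

For such a vertex $v$, call a trimmed cluster *poor* if it contains fewer than $2du$ neighbours of $v$. Each poor cluster contains at least $(1-3d)n/m$ non-neighbours of $v$, so at most $(1/r+\eta)m$ clusters are poor. Hence at least $m-\Delta(1/r+\eta)m\ge m/(2r)$ clusters have no poor $R'$-neighbour. Add $v$ to whichever of these has received the fewest vertices so far.

Each cluster changes by $O(\varepsilon'u)$ vertices. The pairs of $R$ therefore remain $O(\sqrt{\varepsilon'})$-regular with density at least $3d$. Every vertex has at least $2du$ neighbours in each $R'$-adjacent cluster. So the final parts $V_i$ satisfy (B1) and (B2), and have sizes $(1\pm\eta)n/m$.

*Partitioning $H$.* For each $i\in[m]$, greedily choose $\lceil2\alpha n/m\rceil$ vertices of $H$, with all chosen vertices at pairwise distance at least $6$. This is possible because a ball of radius $5$ has at most $r^5$ vertices. For $x$ chosen for $i$, map the ball of radius $2$ around $x$ homomorphically to the copy of $Z$ in $R'$ containing $i$, sending $x$ to $i$.

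These balls are disjoint and have no edges between them. We thus get a partial homomorphism with fibres of size at most $v(Z)r^2\cdot3\alpha n/m\le\eta n/m$. Lemma 6 extends it to a homomorphism with fibre sizes $|V_i|$. The chosen vertices witness (B3), so the spread blow-up lemma applies. ∎

## 4. Proof of Theorem 4

Like Lin and Yang [10], we start from a partition of $G$ into cliques and distinguish whether the $K_r$-free part of $H$ is large or bounded. Our partition is random, and in the bounded case we use its entropy.

Call ordered $r$-cliques $(v_1,\dots,v_r)$ and $(v'_1,\dots,v'_r)$ *aligned* if $v_av'_b$ is an edge whenever $a\ne b$.

**Lemma 7.** For $r\ge2$, $k\ge1$ and $B>1$ there are $t>k$ and $c>0$ as follows. Let $Y_1,\dots,Y_t$ be an exchangeable random sequence of ordered $r$-cliques in an $n$-vertex graph. Suppose each value of the sequence has probability at most $(B/n^r)^t$. Then $Y_1,\dots,Y_{k+1}$ are pairwise aligned with probability at least $c$.

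**Proof.** Write $\mathbb H$ for entropy. Put $b=2\log B$ and $t=2ku$, with $u$ a large integer. For $0\le j<t$, let
$$a_j=r\log n-\mathbb H(Y_{j+1}\mid Y_1,\dots,Y_j).$$
These numbers are nonnegative, and they are nondecreasing by exchangeability. Their sum is at most $t\log B$, so $a_{ku}\le b$. Hence some $j\le k(u-1)$ satisfies $a_{j+k}-a_j\le b/u$.

Given $Y_1,\dots,Y_j$, let $\pi$ be the conditional law of $(Y_{j+1},\dots,Y_{j+k+1})$. All its marginals equal the same measure $\nu$. The expected relative entropy of $\pi$ with respect to $\nu^{\otimes(k+1)}$ is
$$\sum_{i=0}^k(a_{j+i}-a_j)\le kb/u.$$
By the inequalities of Pinsker and Jensen, their expected total variation distance is at most $\sqrt{kb/u}$.

By Markov's inequality, $\mathbb H(\nu)\ge r\log n-2b$ with probability at least $1/2$. For such a $\nu$, let $S=\{Q:\nu(Q)\ge1/(2n^r)\}$. Then $\nu(S)\ge1/2$, so
$$\mathbb H(\nu)\le\log2+r\log n+\tfrac12\log(|S|/n^r).$$
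Thus $|S|\ge\beta n^r$, where $\beta=e^{-4b}/4$.

Consider arrays of vertices $(v_{a,i})$, with $a\in[r]$ and $i\in[k+1]$, in which every transversal $(v_{1,i_1},\dots,v_{r,i_r})$ lies in $S$. Applying Jensen's inequality once in each of the $r$ coordinates shows that there are at least $\beta^{(k+1)^r}n^{r(k+1)}$ such arrays. The columns of each one lie in $S$ and are pairwise aligned. So $k+1$ independent samples from $\nu$ are pairwise aligned with probability at least $c'=2^{-k-1}\beta^{(k+1)^r}$.

It follows that $Y_{j+1},\dots,Y_{j+k+1}$ are pairwise aligned with probability at least $c'/2-\sqrt{kb/u}$. This is at least $c'/4$ for large $u$, and exchangeability finishes the proof. ∎

We use two further results.

* **Hajnal–Szemerédi [5].** A graph of maximum degree less than $r$ has a proper $r$-colouring whose class sizes differ by at most one.
* **Pham–Sah–Sawhney–Simkin [12, Theorem 1.8].** If $r\mid n$ and an $n$-vertex graph has minimum degree at least $(1-1/r)n$, then it has a random $K_r$-factor containing any $a$ given cliques with probability at most $(C_r/n^{r-1})^a$.

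Write $n=rN+s$ with $0\le s<r$. Every vertex of $G$ has at most $\lfloor(n+1)/r\rfloor\le N+1$ non-neighbours. All constants below depend only on $\Delta$.

### A spread partition into cliques

We construct a random partition of $V(G)$ into an $s$-clique $L$ and $r$-cliques $Q_1,\dots,Q_N$.

If $s\le r-2$, every vertex has at most $N$ non-neighbours. Choose the vertices of $L$ one at a time, uniformly among the at least $n/r$ common neighbours of those already chosen. Then $\delta(G-L)\ge(r-1)N$, and we take the random $K_r$-factor of $G-L$ from [12].

If $s=r-1$, add a universal vertex $v^*$. The new graph has $r(N+1)$ vertices and minimum degree at least $(r-1)(N+1)$. Take its random $K_r$-factor from [12], and let $L\cup\{v^*\}$ be the clique containing $v^*$.

In both cases, number the other $N$ cliques uniformly at random, and order each clique by a fixed ordering of $V(G)$. This gives a random embedding of $NK_r\cup K_s$ whose law is invariant under permuting the $Q_i$.

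This embedding is $(C_1/n)$-vertex-spread for some constant $C_1$. Indeed, suppose we prescribe $j_1,\dots,j_a\ge1$ vertices in $a$ of the $Q_i$. There are at most $\prod_i n^{r-j_i}$ ways to complete these cliques. Each choice lies in the factor with probability at most $(O(n^{1-r}))^a$. It then gets the prescribed numbering with probability $(N-a)!/N!\le(e/N)^a$. The product is $(O(1/n))^{\sum j_i}$.

Prescribing also $j\ge1$ vertices of $L$ contributes a further factor $O(n^{-j})$. In the first case this follows from the greedy choice. In the second, we include the clique through $v^*$ in the count above; it has at most $n^{r-j-1}$ completions.

### A reduction

Every $K_r$ in $H$ is a component. Write $H=H_0\cup(N-k)K_r$, where $H_0$ is $K_r$-free and has $h=rk+s$ vertices. If $\Delta=1$ or $k=0$, then $H\subseteq NK_r\cup K_s$ and we are done. So assume $\Delta\ge2$ and $k\ge1$.

It suffices to prove the following for some $k'$ with $k\le k'\le N$ and some constants $c_2,C_2>0$.

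> $(*)$ Let $U=L\cup Q_1\cup\dots\cup Q_{k'}$. With probability at least $c_2$, the graph $H'=H_0\cup(k'-k)K_r$ has a $(C_2/|U|)$-vertex-spread random embedding into $G[U]$.

Indeed, condition on this event, embed $H'$ in this way, and place the remaining cliques of $H$ on $Q_{k'+1},\dots,Q_N$. Prescribe the images of $a$ vertices of $H'$ and $b$ other vertices. The $a$ target vertices must occupy some of the $|U|$ positions in $L,Q_1,\dots,Q_{k'}$. Summing over these positions bounds the probability of the prescription by
$$c_2^{-1}\,|U|^a\Big(\frac{C_1}n\Big)^{a+b}\Big(\frac{C_2}{|U|}\Big)^a .$$
For $a+b\ge1$ this is at most $(C_0/n)^{a+b}$, with a suitable constant $C_0$.

We now prove $(*)$. Let $h_0$ be a sufficiently large constant.

### Case 1: $h\ge h_0$

Take $k'=k$, so $|U|=h$. Condition on $L$ and on the unordered factor. For $i\le k$, condition also on $Q_i$ and fix $v\in Q_i$. The other $k-1$ cliques in $U$ are a uniform sample from $N-1$ cliques. Their expected number of non-neighbours of $v$ is at most
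$$(k-1)\frac{N+1}{N-1}\le k+1.$$
Similarly, for $v\in L$ the expected number in $Q_1\cup\dots\cup Q_k$ is at most $k+1$.

Let $\gamma$ be as in Proposition 5. Each clique contributes at most $r$ non-neighbours. By Hoeffding's inequality for sampling without replacement, $v$ has more than $(1/r+\gamma)h$ non-neighbours in $U$ with probability $e^{-\Omega(h)}$. A union bound over the $h$ positions shows that $\delta(G[U])\ge(1-1/r-\gamma)h$ with probability at least $1/2$. Proposition 5 now gives $(*)$.

### Case 2: $h<h_0$

Take $k'=k+1$. As $|U|$ is bounded, any single embedding into $G[U]$ is $O(1/|U|)$-vertex-spread. So we only need $H_0\cup K_r\subseteq G[U]$ with probability bounded away from zero.

Call $Q_i$ *useful* if at least $r-s$ of its vertices are adjacent to all of $L$. At most $s(N+1)$ vertices have a non-neighbour in $L$, and a clique that is not useful contains at least $s+1$ of them. So the number of useful cliques is always at least
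$$N-\frac{s(N+1)}{s+1}\ge\frac N{2r}.$$

Take $t$ and $c$ from Lemma 7 with $B=4rC_1^r$. For large $n$, the cliques $Q_1,\dots,Q_t$ are all useful with probability at least $(4r)^{-t}$. Conditioned on this event they are exchangeable, and each value of the sequence has probability at most
$$(4r)^t(C_1/n)^{rt}=(B/n^r)^t.$$
By Lemma 7, with probability at least $(4r)^{-t}c$ the cliques $Q_1,\dots,Q_{k+1}$ are useful and pairwise aligned. Since $k<h_0$, this probability is bounded below in terms of $\Delta$ alone.

In this event, their union contains a complete $r$-partite graph with parts of size $k+1$, and $Q_1$ has one vertex in each part. Remove $r-s$ vertices of $Q_1$ that form a $K_r$ with $L$. What remains is complete $r$-partite, with $s$ parts of size $k+1$ and $r-s$ parts of size $k$. It contains $H_0$ by the Hajnal–Szemerédi theorem. This proves $(*)$, and hence Theorem 4. ∎

## 5. Proof of Theorem 2

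**Part (b).** Put $v=v(F)$ and $f=e(F)$. Let $c=\min\{e^{-2/\varepsilon},\varepsilon/(16\Delta)\}$ and $p=c\hat p(H)$, which is $o(1)$ by (1). As $F$ is critical,
$$n^vp^f=c^f\operatorname{emb}(F,H)\log n\le(c\Delta)^fn\log n.\tag{5}$$
A graph containing $H$ admits at least $\operatorname{emb}(F,H)$ embeddings of $F$. So Markov's inequality gives $\mathbb P(H\subseteq G(n,p))\le c^f\log n$. This is at most $1/\log n$ if $f\ge\varepsilon\log\log n$.

We may therefore assume that $f<\varepsilon\log\log n$ and that copies of $F$ cover all but at most $n^{1-\varepsilon}$ vertices of $H$. In particular, $v^{O(v)}=n^{o(1)}$ and $\operatorname{emb}(F,H)\ge n/(2v)$. Let $W$ count the vertices of $G(n,p)$ lying in no copy of $F$. It suffices to show that $W>n^{1-\varepsilon}$ with high probability.

A vertex lies in at most $vn^{v-1}$ copies of $F$ in $K_n$. By (5) and $v\le2^f$, we have $vn^{v-1}p^f\le2c\Delta\log n$. Harris's inequality gives
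$$\mathbb EW\ge n(1-p^f)^{vn^{v-1}}\ge n^{1-4c\Delta}\ge n^{1-\varepsilon/4}.$$

Adding an edge changes $W$ by at most $v$ times the number of copies of $F$ created. The Efron–Stein inequality therefore gives
$$\operatorname{Var}W\le v^2f\sum_{F_1,F_2}p^{e(F_1\cup F_2)}\le v^{v+2}f\sum_J\frac{(n^vp^f)^2}{n^{v(J)}p^{e(J)}}.\tag{6}$$
Here $F_1,F_2$ range over copies of $F$ in $K_n$ sharing an edge. The graph $J$, formed by their common edges, ranges over the at most $2^f$ nonempty subgraphs of $F$ without isolated vertices.

If $J$ is connected, the definition of $\hat p(H)$ gives
$$n^{v(J)}p^{e(J)}\ge c^f\operatorname{emb}(J,H)\ge c^f\Delta^{-v}\operatorname{emb}(F,H)\ge n^{1-o(1)}.$$
The middle inequality holds because $F$ is connected, so an embedding of $J$ has at most $\Delta^v$ extensions to $F$. Multiplying over components gives the same final bound for disconnected $J$.

By (5) and (6), $\operatorname{Var}W\le n^{1+o(1)}=o((\mathbb EW)^2)$. Chebyshev's inequality proves (b).

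**Part (a).** Write $\mu=a/b$ with $a,b$ positive integers. Let $F\subseteq H$ be connected, with $v$ vertices and $f\ge1$ edges.

If $f/(v-1)=\mu$, then $m_1(F)=\mu$ and so $f\ge\sigma$. Thus
$$\Big(\frac{\log n}{n^{v-1}}\Big)^{1/f}\le n^{-1/\mu}(\log n)^{1/\sigma}.$$
Otherwise $v-1-f/\mu\ge1/a$. Then the left side is at most $n^{-1/\mu}$ as soon as $n^{1/a}\ge\log n$. The upper bound now follows from (1).

For the converse, take a graph $F_0$ without isolated vertices that has $\sigma$ edges, maximum degree at most $\Delta$, and $m_1(F_0)=\mu$. The maximum defining $m_1$ is always attained by a connected subgraph. By minimality of $\sigma$, the graph $F_0$ is connected and is its own only subgraph attaining that maximum.

Let $H$ consist of $\lfloor n/v(F_0)\rfloor$ disjoint copies of $F_0$ and fewer than $v(F_0)$ isolated vertices. Every connected subgraph of $H$ has $\Theta(n)$ embeddings into $H$. So, for large $n$, the graph $F_0$ is critical and $\hat p(H)=\Theta(n^{-1/\mu}(\log n)^{1/\sigma})$. Part (b) with $\varepsilon=1/2$ completes the proof. ∎
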